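\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert_{L^\infty}}
\DeclareMathOperator{\Expect}{\mathbb{E}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{assu*}{Main assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A short proof of sharp local propagation of chaos\\
for $W^{-1,\infty}$ kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of S.~Wang's $O(k^2\!/N^2)$ entropy bound for
$k$ out of $N$ diffusive particles with $W^{-1,\infty}$ interaction,
including its exponential decay in time. The interaction among the $k$
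particles is computed from the two-particle marginal, and the interaction
with the others is bounded by convexity of the entropy in $k$. One Gr\"onwall
inequality, for a weighted maximum over all levels, then gives the theorem.
No large deviation estimate, bootstrap or comparison principle is needed,
and the hypothesis on the Hessian of the limiting density disappears.
We also recover the companion short-time $L^2$ bound.
\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

Consider $N \geqslant 2$ exchangeable particles on the torus
$\T^d = (\R/\mathbb Z)^d$, driven by independent Brownian motions and a force
kernel $K$:
\begin{equation}
\label{eq:ps}
\dd X^i_t = \frac 1{N-1} \sum_{j \neq i} K\bigl(X^i_t - X^j_t\bigr) \dd t
+ \sqrt 2 \dd W^i_t, \qquad i \in [N] \coloneqq \{1,\ldots,N\}.
\end{equation}
Write $m^N_t$ for their joint law and $m^{N,k}_t$ for the law of the first
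$k$ of them. For large $N$ one expects $m^{N,k}_t$ to be close to
$m_t^{\otimes k}$, where
\begin{equation}
\label{eq:mf}
\partial_t m_t = \Delta m_t - \nabla\cdot\bigl(m_t\, K\star m_t\bigr).
\end{equation}
The kernel may be singular. The guiding example is the Biot--Savart kernel of
the 2D viscous vortex model, which is divergence-free and is itself the
divergence of a bounded matrix field.

We identify measures with their densities. For $h = \mu/\nu$, the relative
entropy, Fisher information, $\chi^2$ divergence and Dirichlet energy are
\begin{align*}
H(\mu|\nu) &= \int h\log h \dd\nu, &
I(\mu|\nu) &= \int \frac{|\nabla h|^2}{h} \dd\nu, \\
D(\mu|\nu) &= \int (h-1)^2 \dd\nu, &
E(\mu|\nu) &= \int |\nabla h|^2 \dd\nu .
\end{align*}
Their values at $\mu = m^{N,k}_t$, $\nu = m_t^{\otimes k}$ are denoted by
$H_k(t)$, $I_k(t)$, $D_k(t)$ and $E_k(t)$.

For $W^{-1,\infty}$ kernels, Jabin and Z.~Wang \cite{JW} bounded $H_N$
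independently of $N$, which gives $H_k = O(k/N)$. Their argument rests on an
exponential moment estimate, proved by combinatorics and later by martingales
in \cite{LLN}. Lacker \cite{Lacker} found that for regular kernels the right
order is $k^2\!/N^2$. He derived from the BBGKY hierarchy a differential
inequality linking $H_k$ to $H_{k+1}$, solved it with a source term of order
$k^3\!/N^2$, and then used the resulting bound on $H_3$ to improve the source.
Lacker and Le Flem \cite{LLF} made the estimate uniform in time, and
Hess-Childs and Rowan \cite{HCR} developed an $L^2$ version. A short
treatment of Lacker's inequalities through the Yule process is given by
Arnese and Lacker \cite[Section~3.1]{AL}, following \cite{LYZ}; these
inequalities contain no Fisher information of the next level.

The sharp rate for $W^{-1,\infty}$ kernels is due to S.~Wang \cite{Wang},
who allowed $I_{k+1}$ to enter the inequality for $H_k$. His proof refines
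the Jabin--Wang estimate, transforms the hierarchy by a weighted summation,
and solves the transformed system with a comparison principle and explicit
supersolutions. As in Lacker's work, the hierarchy is solved twice. Grass,
Guillin and Poquet \cite{GGP} follow the same two-pass scheme for
non-constant diffusion coefficients.

In this work we prove Wang's theorem without these steps. We keep Lacker's
entropy identity and Wang's transport inequality, and add three observations.
\begin{enumerate}
\item The interaction among the first $k$ particles equals $k(k-1)/(N-1)$
times a number that depends only on $m^{N,2}_t$ and $m_t$. It can therefore
be bounded by $I_2$ and $H_2$, with the sharp factor $k^2$ from the start.
\item The sequence $k \mapsto H_k$ is convex, so the term $k(H_{k+1}-H_k)$
can be replaced by $H_{2k}$. This costs only a constant factor against a
quadratic weight.
\item After integration in time, all Fisher informations are absorbed by
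taking a weighted maximum over $k$.
\end{enumerate}
The facts behind the first two are classical. Marginalizing the score
function is the usual route to the superadditivity of Fisher information
(see \cite{Carlen}). The convexity of $H_k$ is visible in
\cite[Remark~3]{Wang}, and the increments of $H_k$ are used for Gibbs
measures in \cite{RW}. What we believe to be new is their use in closing the
hierarchy in a single step.

\bigskip

The results are stated below. Theorem~\ref{thm:entropy} is proved in
Section~\ref{sec:proof}, up to the Gr\"onwall argument, which occupies
Section~\ref{sec:hier}. Section~\ref{sec:other} contains the $L^2$ estimate
and a complement on regularization; the entropic proof does not use it.

\subsection*{Main results}

\begin{assu*}
We have $K = K_1 + K_2$, where $K_2 \in L^\infty$, $\nabla\cdot K_1 = 0$, and
$K_{1,\alpha} = \sum_\beta \partial_\beta V_{\beta\alpha}$ for some
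$V \in L^\infty(\T^d;\R^{d\times d})$.
\end{assu*}

Matrices are measured in the operator norm, or in any larger norm. We set
\[
v \coloneqq \norm{V}, \qquad
b_t \coloneqq \norm{K_2} + \norm{\nabla\log m_t}.
\]

We use the notion of solution of \cite{Wang}. Thus $m^N_t$ and $m_t$ are weak
limits of smooth positive solutions of problems with smooth kernels. As in
\cite[Section~2.1]{Wang}, the estimates are proved for these approximations,
on which the hypotheses are understood to hold uniformly, and they pass to
the limit because $H$ and $D$ are jointly lower semicontinuous.
Section~\ref{sec:moll} shows that, for mollified particle systems, it is
enough to impose the hypotheses of Theorem~\ref{thm:entropy} on the limiting
objects.

\begin{thm}[Entropic propagation of chaos]
\label{thm:entropy}
Under the main assumption, suppose that $v < 1$ and that
$H_k(0) \leqslant C_0 k^2\!/N^2$ for every $k \in [N]$.
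\begin{enumerate}
\item[(i)] For each $T > 0$ there is a constant $M$, depending only on $C_0$,
$v$ and $\sup_{[0,T]} b$, such that
\[
H_k(t) \leqslant M e^{Mt} \frac{k^2}{N^2},
\qquad t \in [0,T],\ k \in [N].
\]
\item[(ii)] Suppose also that $K_2 = 0$ and
$\norm{\nabla\log m_t}^2 \leqslant M_m e^{-\eta t}$ for all $t \geqslant 0$,
where $\eta > 0$. Whenever $0 < r < \min\bigl(\eta, 8\pi^2(1-v)\bigr)$, there
is a constant $M'$, depending only on $C_0$, $v$, $M_m$, $\eta$, $r$ and $d$,
such that
\[
H_k(t) \leqslant M' e^{-rt} \frac{k^2}{N^2},
\qquad t \geqslant 0,\ k \in [N].
\]
\end{enumerate}
\end{thm}

\begin{thm}[$L^2$ propagation of chaos]
\label{thm:l2}
Under the main assumption, let $T > 0$ and suppose that
\[
M_V \coloneqq \sup_{t \in [0,T]} \sup_{x\in\T^d}
\int |V(x-y)|^2 m_t(\dd y) < 1
\]
and that $\sum_{k=1}^N \theta^k D_k(0) \leqslant C_0 N^{-2}(1-\theta)^{-3}$
for every $\theta \in [0,1)$. There are $T_* > 0$, depending only on $v$,
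$M_V$ and $\sup_{[0,T]} b$, and $M$, depending also on $C_0$, such that
\[
D_k(t) \leqslant \frac{2^k M}{N^2},
\qquad t \in [0, T_*\wedge T],\ k \in [N].
\]
\end{thm}

\begin{rem}
These statements contain Theorems~1 and~2 of \cite{Wang}. For the second,
note that $1 \leqslant T_*^3/(T_*-t)^3$ when $0 \leqslant t < T_*$.
\end{rem}

\subsection*{Further remarks}

\subsubsection*{No second derivatives}
Both theorems of \cite{Wang} also require a bound on $\nabla^2\log m_t$, which
we do not need. This can improve the rate in (ii). Along the heat flow, for
example, $\norm{\nabla\log m_t}^2$ decays like $e^{-8\pi^2t}$, whereas
$\norm{\nabla^2\log m_t}$ in general decays only like $e^{-4\pi^2t}$.

\subsubsection*{Strength of the interaction}
We retain the condition $v < 1$ of \cite{Wang}. The applications given there,
to weakly interacting vortices and to $L^d$ kernels, are unchanged.

\section{Proof of Theorem~\ref{thm:entropy}}
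\label{sec:proof}

\subsection{Setup and proof outline}

From now on $K$ is smooth and all densities are smooth and positive. We omit
the time variable, let $(X^1,\ldots,X^N)$ have law $m^N$, and put
\[
h_k \coloneqq \frac{m^{N,k}}{m^{\otimes k}}, \qquad
\bar K(x,y) \coloneqq K(x-y) - K\star m(x).
\]
The functions $\bar K_1$, $\bar K_2$ are defined in the same way. Inside an
expectation, $h_k$ is evaluated at $(X^1,\ldots,X^k)$. For $k > N$ we set
$H_k = H_N$ and $I_k = I_N$.

Integrating the Fokker--Planck equation of \eqref{eq:ps} in the last $N-k$
variables gives
\begin{gather*}
\partial_t m^{N,k}
= \sum_{i\in[k]} \nabla_i\cdot\bigl(\nabla_i m^{N,k} - u_i\, m^{N,k}\bigr),\\
u_i = \frac 1{N-1}\sum_{j \in [N]\setminus\{i\}}
\Expect\bigl[K(X^i-X^j) \bigm| X^1,\ldots,X^k\bigr].
\end{gather*}
By \eqref{eq:mf}, $m^{\otimes k}$ solves the same equation with
$K\star m(x^i)$ in place of $u_i$. For a smooth function $\Phi$ on
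$(0,\infty)$, an integration by parts yields
\begin{multline*}
\frac{\dd}{\dd t}\int \Phi(h_k) \dd m^{\otimes k}
= - \int \Phi''(h_k) |\nabla h_k|^2 \dd m^{\otimes k} \\
+ \sum_{i\in[k]} \Expect\bigl[\nabla_i \Phi'(h_k)\cdot
\bigl(u_i - K\star m(X^i)\bigr)\bigr].
\end{multline*}
By exchangeability, the last sum equals
\begin{equation}
\label{eq:split}
\frac{k(k-1)}{N-1} A + \frac{k(N-k)}{N-1} B,
\qquad
\begin{aligned}
A &\coloneqq \Expect\bigl[\nabla_1\Phi'(h_k)\cdot\bar K(X^1,X^2)\bigr], \\
B &\coloneqq \Expect\bigl[\nabla_1\Phi'(h_k)\cdot\bar K(X^1,X^N)\bigr].
\end{aligned}
\end{equation}
The \emph{inner} term $A$ is absent for $k = 1$, and the \emph{outer} term $B$
is absent for $k = N$.

In this section $\Phi(h) = h\log h$, so that \eqref{eq:split} equals
$H_k' + I_k$. We shall prove that, for all $k \in [N]$,
\begin{equation}
\label{eq:hier}
H_k' + I_k \leqslant v\sqrt{I_k I_{k+1}} + b\sqrt{2 I_k H_{2k}}
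+ \frac{k^2 b}{N}\Bigl(\sqrt{2I_2} + b\sqrt{2H_2}\Bigr).
\end{equation}
The theorem will then follow from Proposition~\ref{prop:hier}.

\subsection{Two lemmas on conditional laws}

For $k \in [N-1]$, let $\mu_k$ be the conditional density of $X^N$ given
$X^1,\ldots,X^k$. By exchangeability,
$\mu_k/m = h_{k+1}(X^1,\ldots,X^k,\cdot)/h_k$. Taking the logarithm of this
identity, and then its gradient in the last variable, we find
\begin{equation}
\label{eq:chain}
\Expect H(\mu_k|m) = H_{k+1} - H_k, \qquad
\Expect I(\mu_k|m) = \frac{I_{k+1}}{k+1}.
\end{equation}
Exchangeability also gives $\Expect|\nabla_1\log h_k|^2 = I_k/k$ for
$k \in [N]$.

\begin{lem}
\label{lem:convex}
For $k \in [N-1]$, we have $\min(k,N-k)\,(H_{k+1}-H_k) \leqslant H_{2k}$.
\end{lem}

The second lemma is the transport inequality of
\cite[Proposition~7]{Wang}, averaged over the conditioning. We include its
short proof.

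\begin{lem}
\label{lem:transport}
For $k \in [N-1]$, the vector $\xi_k \coloneqq K\star(\mu_k-m)(X^1)$ satisfies
\[
\bigl(\Expect|\xi_k|^2\bigr)^{1/2}
\leqslant v\sqrt{\frac{I_{k+1}}{k+1}} + b\sqrt{2(H_{k+1}-H_k)}.
\]
The same bound holds with $K_1$ in place of $K$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
For $j \leqslant N-2$ we have $\mu_j = \Expect[\mu_{j+1} \mid X^1,\ldots,X^j]$.
Since $H(\cdot|m)$ is convex, Jensen's inequality and \eqref{eq:chain} show
that $H_{j+1}-H_j$ is non-decreasing on $[N-1]$. With $n = \min(k,N-k)$, it
follows that $n(H_{k+1}-H_k) \leqslant H_{k+n} - H_k \leqslant H_{2k}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
For a smooth function $g$ on $\T^d$,
\[
K_1\star(gm) = V^\top\!\star\nabla(gm)
= V^\top\!\star\bigl((\nabla g + g\nabla\log m)\,m\bigr).
\]
Hence, for $K$ and also for $K_1$,
\begin{multline}
\label{eq:ibp}
|K\star(gm)(x)| \leqslant \int |V(x-y)|\,|\nabla g(y)|\, m(\dd y) \\
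+ \bigl(\norm{K_2} + v\norm{\nabla\log m}\bigr)\int |g| \dd m.
\end{multline}
Take $g = \mu_k/m - 1$. The Cauchy--Schwarz inequality gives
$\int|\nabla g|\dd m \leqslant \sqrt{I(\mu_k|m)}$, and Pinsker's inequality
gives $\int|g|\dd m \leqslant \sqrt{2H(\mu_k|m)}$. As $v < 1$, we obtain
\[
|\xi_k| \leqslant v\sqrt{I(\mu_k|m)} + b\sqrt{2H(\mu_k|m)}.
\]
Now take $L^2$ norms and use \eqref{eq:chain}.
\end{proof}

\subsection{Control of the inner interaction term}

Let $k \geqslant 2$. Since $h_k\nabla_1\log h_k = \nabla_1 h_k$, the term $A$
is linear in $h_k$, and the variables $x^3,\ldots,x^k$ can be integrated out:
\[
A = \int \nabla_1 h_k\cdot\bar K(x^1,x^2) \dd m^{\otimes k}
= \int \nabla_1 h_2\cdot\bar K(x^1,x^2) \dd m^{\otimes 2}.
\]
The contribution of $K_2$ is at most
$2\norm{K_2}\Expect|\nabla_1\log h_2| \leqslant \norm{K_2}\sqrt{2I_2}$.
For $K_1$ we integrate by parts in $x^1$. Because $\bar K_1$ is
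divergence-free in that variable, its contribution is
\[
-\Expect\bigl[\nabla\log m(X^1)\cdot\bar K_1(X^1,X^2)\bigr]
= -\Expect\bigl[\nabla\log m(X^1)\cdot K_1\star(\mu_1-m)(X^1)\bigr].
\]
By Lemma~\ref{lem:transport} at level $1$, this is at most
$\norm{\nabla\log m}\bigl(\sqrt{2I_2} + b\sqrt{2H_2}\bigr)$. Adding the two
contributions and using $(k-1)/(N-1) \leqslant k/N$, we get
\begin{equation}
\label{eq:inner}
\frac{k(k-1)}{N-1} A
\leqslant \frac{k^2 b}{N}\Bigl(\sqrt{2I_2} + b\sqrt{2H_2}\Bigr).
\end{equation}

\subsection{Control of the outer interaction term}

Let $k < N$ and $n = \min(k,N-k)$, so that
$k(N-k)/(N-1) \leqslant n \leqslant k$. Conditioning on $X^1,\ldots,X^k$ gives
$B = \Expect[\nabla_1\log h_k\cdot\xi_k]$. By the Cauchy--Schwarz inequality
and Lemmas~\ref{lem:transport} and~\ref{lem:convex},
\begin{align}
\frac{k(N-k)}{N-1} B
&\leqslant n\sqrt{\frac{I_k}{k}}
\biggl(v\sqrt{\frac{I_{k+1}}{k+1}} + b\sqrt{2(H_{k+1}-H_k)}\biggr) \nonumber\\
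&\leqslant v\sqrt{I_kI_{k+1}} + b\sqrt{2I_k\, n(H_{k+1}-H_k)} \nonumber\\
&\leqslant v\sqrt{I_kI_{k+1}} + b\sqrt{2I_kH_{2k}}.
\label{eq:outer}
\end{align}

\subsection{Conclusion of the proof}

Together, \eqref{eq:inner} and \eqref{eq:outer} prove \eqref{eq:hier}.

For (i), apply Proposition~\ref{prop:hier} with $r = \sigma = 0$ and
$\gamma = 0$. Writing $\bar b = \sup_{[0,T]} b$, we obtain
$H_k(t) \leqslant C(C_0 + \bar b^2t)\, e^{C\bar b^2t}\, k^2\!/N^2$,
which implies the claim.

For (ii) we use, as in \cite{Wang}, three standard facts about the
log-Sobolev inequality $\lambda H(\cdot|\nu) \leqslant I(\cdot|\nu)$.
It holds with $\lambda = 8\pi^2$ for the uniform measure on $\T$
\cite[Proposition~5.7.5]{BGL}. It passes to product measures with the same
constant \cite[Proposition~5.2.7]{BGL}. Finally, it passes from $\nu$ to a
probability measure $e^\psi\nu$ with constant
$\lambda e^{-(\sup\psi-\inf\psi)}$ \cite{HS}.
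The oscillation of $\log m$ is at most $\omega \coloneqq b\sqrt d/2$, so
$8\pi^2e^{-\omega}H_k \leqslant I_k$. Since $1 \leqslant e^{-\omega} + \omega$,
\[
rH_k \leqslant \frac{r}{8\pi^2} I_k + r\omega H_k.
\]
We apply Proposition~\ref{prop:hier} with $\sigma = r/(8\pi^2) < 1-v$ and
$\gamma = r\omega$. Here $b_s^2 \leqslant M_m e^{-\eta s}$ and $r < \eta$, so
\[
\int_0^\infty e^{rs}b_s^2 \dd s \leqslant \frac{M_m}{\eta-r}, \qquad
\int_0^\infty (b_s^2+\gamma_s) \dd s
\leqslant \frac{M_m + r\sqrt{dM_m}}{\eta},
\]
and (ii) follows. \qed

\section{The ODE hierarchy}
\label{sec:hier}

The only point that needs care is the choice of weight. It must be comparable
to $k^2$, and its consecutive values must have ratio close to $1$ in order to
cover the whole range $v < 1$.

\begin{prop}
\label{prop:hier}
Let $H_k \in \mathcal C^1[0,T]$ and $I_k$, $b$, $\gamma \in \mathcal C[0,T]$ be
non-negative, with $H_k = H_N$ and $I_k = I_N$ for $k > N$. Let
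$r, v, \sigma \geqslant 0$ with $v + \sigma < 1$. Suppose that, for every
$k \in [N]$, inequality \eqref{eq:hier} holds and
\[
rH_k \leqslant \sigma I_k + \gamma H_k, \qquad
H_k(0) \leqslant C_0 \frac{k^2}{N^2}.
\]
Then there is $C$, depending only on $v$ and $\sigma$, such that for
$t \in [0,T]$ and $k \in [N]$,
\[
e^{rt}H_k(t) \leqslant C\frac{k^2}{N^2}
\biggl(C_0 + \int_0^t e^{rs}b_s^2 \dd s\biggr)
\exp\biggl(C\int_0^t (b_s^2+\gamma_s) \dd s\biggr).
\]
\end{prop}

\begin{proof}
Choose $\varepsilon \in (0,1)$ such that
$\kappa \coloneqq \sigma + v(1+\varepsilon)^2 + 10\varepsilon < 1$, and let $C$
denote constants depending only on $\varepsilon$ and $\kappa$. The increasing
weights $w_k \coloneqq (1+\varepsilon k)^2$ satisfy
\[
\varepsilon^2k^2 \leqslant w_k \leqslant 4k^2, \qquad
w_{k+1} \leqslant (1+\varepsilon)^2 w_k, \qquad
w_{2k} \leqslant 4w_k, \qquad w_2 \leqslant 9.
\]
Define the continuous function
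\[
Z(t) \coloneqq \max_{k\in[N]} \frac 1{w_k}
\biggl(e^{rt}H_k(t) + \int_0^t e^{rs}I_k(s) \dd s\biggr).
\]
For every $j \geqslant 1$, including $j > N$, we have
\begin{equation}
\label{eq:Z}
e^{rt}H_j(t) \leqslant w_jZ(t), \qquad
\int_0^t e^{rs}I_j(s) \dd s \leqslant w_jZ(t).
\end{equation}

Young's inequality gives $\sqrt{I_kI_{k+1}} \leqslant (I_k+I_{k+1})/2$ and
\begin{align*}
b\sqrt{2I_kH_{2k}} &\leqslant \varepsilon I_k + Cb^2H_{2k}, \\
\frac bN\Bigl(\sqrt{2I_2} + b\sqrt{2H_2}\Bigr)
&\leqslant \varepsilon^3I_2 + b^2H_2 + \frac{Cb^2}{N^2}.
\end{align*}
Insert these bounds in \eqref{eq:hier}, use
$k^2 \leqslant w_k/\varepsilon^2$, and add the hypothesis on $rH_k$:
\begin{multline*}
H_k' + rH_k + I_k
\leqslant \Bigl(\sigma + \frac v2 + \varepsilon\Bigr) I_k + \frac v2 I_{k+1}
+ \varepsilon w_kI_2 \\
+ \gamma H_k + Cb^2\Bigl(H_{2k} + w_kH_2 + \frac{w_k}{N^2}\Bigr).
\end{multline*}
Multiply by $e^{rs}\!/w_k$ and integrate over $s \in [0,t]$. By \eqref{eq:Z},
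the three Fisher informations on the right contribute at most
\[
\Bigl(\sigma + \frac v2 + \varepsilon + \frac v2(1+\varepsilon)^2
+ 9\varepsilon\Bigr) Z(t) \leqslant \kappa Z(t),
\]
and the entropies on the right at most $C\int_0^t(b_s^2+\gamma_s)Z(s)\dd s$.
Taking the maximum over $k \in [N]$ therefore gives
\[
(1-\kappa)Z(t) \leqslant \frac{C_0}{\varepsilon^2N^2}
+ \frac{C}{N^2}\int_0^t e^{rs}b_s^2 \dd s
+ C\int_0^t (b_s^2+\gamma_s)Z(s) \dd s.
\]
We conclude by Gr\"onwall's lemma and $e^{rt}H_k(t) \leqslant 4k^2Z(t)$.
\end{proof}

\begin{rem}
Since we have bounded $Z$, the same sharp estimate holds for
$\int_0^t e^{rs}I_k(s)\dd s$.
\end{rem}

\section{Other results}
\label{sec:other}

\subsection{Proof of Theorem~\ref{thm:l2}}

Here a source term of order $k^3\!/N^2$ is enough, so \eqref{eq:ibp} can
replace the counting estimate used in \cite{Wang}. The generating function in
the last step is the one of \cite[Proposition~6]{Wang}.

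Let $q = \sqrt{M_V}$ and $\varepsilon = (1-q)/4$, and let $C$ denote constants
depending only on $v$, $q$ and $\sup_{[0,T]} b$. Set $D_{N+1} = D_N$ and
$E_{N+1} = 0$. We take $\Phi(h) = (h-1)^2\!/2$, so that \eqref{eq:split}
equals $D_k'/2 + E_k$.

\medskip
\noindent\emph{Outer term.}
For $k < N$, put $g = h_{k+1}(x^1,\ldots,x^k,\cdot) - h_k(x^1,\ldots,x^k)$.
Then
\[
B = \int \nabla_1h_k\cdot K\star(gm)(x^1) \dd m^{\otimes k},
\qquad \int g^2 \dd m^{\otimes(k+1)} = D_{k+1}-D_k.
\]
In particular $D_k \leqslant D_{k+1}$. By \eqref{eq:ibp} and the
Cauchy--Schwarz inequality,
\[
k|B| \leqslant q\sqrt{E_kE_{k+1}} + C\sqrt{kE_kD_{k+1}}
\leqslant \Bigl(\frac q2+\varepsilon\Bigr)E_k + \frac q2E_{k+1} + CkD_{k+1}.
\]

\noindent\emph{Inner term.}
For $k \geqslant 2$ we have
$A = \int h_k\nabla_1h_k\cdot\bar K(x^1,x^2)\dd m^{\otimes k}$. The
contribution of $K_2$ is at most $C\sqrt{(1+D_k)E_k/k}$ in absolute value.
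Integrating by parts in $x^1$, the contribution of $K_1$ is
\[
-\frac 12\int \nabla\log m(x^1)\cdot K_1\star(gm)(x^1)
\prod_{i\in[k]\setminus\{2\}} m(\dd x^i),
\]
where now $g = h_k^2 - \int h_k^2\, m(\dd x^2)$ is viewed as a function of
$x^2$. We apply \eqref{eq:ibp} with $\nabla g = 2h_k\nabla_2h_k$ and
\[
\int|g|\dd m^{\otimes k} \leqslant 2\int|h_k^2-1|\dd m^{\otimes k}
\leqslant 2D_k + 4\sqrt{D_k}.
\]
Since $k \leqslant N$, Young's inequality gives
\[
\frac{k^2}{N}|A|
\leqslant \frac{Ck^2}{N}\Bigl(\sqrt{(1+D_k)E_k/k} + D_k + \sqrt{D_k}\Bigr)
\leqslant \varepsilon E_k + CkD_k + \frac{Ck^3}{N^2}.
\]

\noindent\emph{Summation.}
As $1 - q/2 - 2\varepsilon = 1/2$, there is a constant $L > 0$, with the same
dependence as $C$, such that
\[
D_k' \leqslant -E_k + qE_{k+1} + LkD_{k+1} + \frac{Lk^3}{N^2},
\qquad k \in [N].
\]
Let $\theta_t = (3+q)/4 - 2Lt$ and $T_* = (1-q)/(8L)$. On $[0,T_*]$ we have
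$\max(q,1/2) \leqslant \theta_t \leqslant \theta_0 < 1$. Differentiate
$F(t) = \sum_{k=1}^N \theta_t^kD_k(t)$. The Dirichlet energies contribute a
non-positive amount, because $\theta_t \geqslant q$. Moreover,
\[
L\sum_{k=1}^N k\theta_t^kD_{k+1}
\leqslant 2L\sum_{k=1}^N k\theta_t^{k-1}D_k,
\]
and the right-hand side is cancelled by the derivative of the weights. Hence
$F' \leqslant LN^{-2}\sum_{k\geqslant1}k^3\theta_0^k$. Together with the
hypothesis on $F(0)$, this gives $F \leqslant M/N^2$ on $[0,T_*\wedge T]$.
Finally, $D_k \leqslant 2^kF$. \qed

\subsection{Mollified solutions}
\label{sec:moll}

Suppose that the hypotheses of Theorem~\ref{thm:entropy} are known only for
$K$, $m^N_0$ and $m$ themselves. Let $\rho^\delta$ be the heat kernel on
$\T^d$ at time $\delta$, and set $K^\delta = K\star\rho^\delta$ and
$m^\delta_t = m_t\star\rho^\delta$. Let $m^{N,\delta}_t$ be the law of
\eqref{eq:ps} with kernel $K^\delta$, started from
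$m^N_0\star(\rho^\delta)^{\otimes N}$. Convolution preserves the main
assumption and does not increase $v$, $b_t$ or, by the data processing
inequality, $H_k(0)$.

The flow $m^\delta$ solves \eqref{eq:mf} for $K^\delta$ with the additional
drift
\[
e^\delta = \frac{(m\,K\star m)\star\rho^\delta}{m\star\rho^\delta}
- (K\star m)\star\rho^\delta\star\rho^\delta .
\]
For $t \in [0,T]$, the densities $m_t$ are uniformly Lipschitz and uniformly
bounded below. The fields $K\star m_t = V^\top\!\star\nabla m_t + K_2\star m_t$
are then equicontinuous, by continuity of translations in $L^1$. Both terms
of $e^\delta$ are local averages of these fields, so $e^\delta \to 0$
uniformly on $[0,T]\times\T^d$.

When we compare $m^{N,\delta}$ with $m^\delta$, the drift $e^\delta$ adds at
most
\[
\norm{e^\delta}\sqrt{kI_k}
\leqslant \varepsilon I_k + \frac{k}{4\varepsilon}\norm{e^\delta}^2
\]
to the right-hand side of \eqref{eq:hier}. In the proof of
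Proposition~\ref{prop:hier}, the term $10\varepsilon$ in $\kappa$ becomes
$11\varepsilon$, and the conclusion gains an additive error that vanishes as
$\delta \to 0$ with $N$ and $T$ fixed. By lower semicontinuity,
Theorem~\ref{thm:entropy} holds for every weak limit point of
$m^{N,\delta}_t$.

\end{document}
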